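\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Uniqueness for the Gauntlett-Kim equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper deals with a sixth order equation for transverse K\"ahler metrics, the Gauntlett-Kim equation \cite{GK}. Its solutions give supersymmetric $AdS_3$ backgrounds of type IIB supergravity in complex dimension three \cite{Kim}, and supersymmetric $AdS_2$ backgrounds of eleven dimensional supergravity in complex dimension four \cite{KP}. For these backgrounds it plays the role that the Sasaki-Einstein equation plays for $AdS_5$. We prove that a solution is determined, up to automorphisms, by its basic K\"ahler class. The starting point is the device by which Guan and Zhang \cite{GZ} solved the geodesic equation in the space of Sasakian metrics.

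Let $Y$ be a compact connected manifold of dimension $2n+1$, $n\ge2$. Let $\xi$ be a nowhere vanishing vector field whose orbit foliation has a transverse complex structure. A form $\beta$ is {\bf basic} if $i_\xi\beta=0$ and $i_\xi d\beta=0$. In a foliation chart it depends only on the transverse holomorphic coordinates $z^1,\dots,z^n$, and $\partial,\bar\partial$ act on it in the usual way.

\begin{defi}
We call $(Y,\xi,\eta,\omega)$ a {\bf K\"ahler flow} if $\omega=\sqrt{-1}g_{j\bar k}dz^j\wedge d\bar z^k$ is a closed basic form with $(g_{j\bar k})>0$, and $\eta$ is a $1$-form such that $\eta(\xi)=1$ and $d\eta$ is basic of type $(1,1)$.
\end{defi}

The orbits need not be closed, and $d\eta$ need not have a sign. Sasakian manifolds are K\"ahler flows. So is $X\times S^1$ for any compact K\"ahler manifold $X$, so that everything below applies to $X$ as well. Set
\[
\Delta=g^{j\bar k}\partial_j\partial_{\bar k},\qquad \rho=-\ddb\log\det(g_{j\bar k}),\qquad S=\tr_\omega\rho .
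\]
The Gauntlett-Kim equation is
\begin{equation}\label{GK}
\Delta S=\tfrac12\,(S^2-|\rho|^2),\qquad S>0 .
\end{equation}
In Riemannian notation it reads $\Box R=\frac12R^2-R_{ab}R^{ab}$, with $R=2S$. A {\bf GK geometry} is a K\"ahler flow with $n\geq 3$ which satisfies (\ref{GK}) and $d\eta=c\rho$, where $c=\frac{n-2}2$. It carries the metric
\begin{equation}\label{GKmetric}
\eta\otimes\eta+c^2S\,g^T,
\end{equation}
where $g^T$ is the transverse metric. Thus the condition $S>0$ is part of the problem: it says that (\ref{GKmetric}) is Riemannian.

For a basic $2n$-form $\alpha$ we abbreviate $\int_Y\alpha\wedge\eta$ to $\int\alpha$, and we put $\Vol=\int\omega^n$. By the transverse $\partial\bar\partial$-lemma \cite{EK}, the transverse K\"ahler forms in the basic class of $\omega$ are parametrized by
\[
\cH=\{\varphi\in C^\infty(Y)\ \text{basic}:\ \omega_\varphi=\omega+\ddb\varphi>0\}.
\]
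Define a constant $\kappa$ by $\kappa\Vol=\binom n2\int\rho^2\wedge\omega^{n-2}$. It depends only on the class, and it vanishes if (\ref{GK}) has a solution there. We consider the slightly more general equation
\begin{equation}\label{P}
P(\varphi):=\Delta_\varphi S_\varphi-\tfrac12\,(S_\varphi^2-|\rho_\varphi|^2)+\kappa=0,\qquad \varphi\in\cH .
\end{equation}
It is the Euler-Lagrange equation of a functional $\cE$ on $\cH$, defined in (\ref{E}), with
\begin{equation}\label{dE}
\frac d{dt}\cE(\varphi)=\int\dot\varphi\,P(\varphi)\,\omega_\varphi^n .
\end{equation}
On a K\"ahler manifold, $\cE$ is a positive multiple of the functional $E_1$ of Chen and Tian \cite{CT}.

Many explicit solutions of (\ref{GK}) are known (e.g., \cite{GKW}). Couzens, Gauntlett, Martelli and Sparks \cite{CGMS} showed that the fluxes and the central charge of a solution can be computed from the foliation and the basic K\"ahler class alone; see also \cite{GMS}. In that theory a solution is labelled by these data. This leads to the following question, which to our knowledge has remained open: {\it can one basic K\"ahler class contain two essentially different solutions of (\ref{GK})?}

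The earlier results we know on (\ref{P}) concern the anticanonical class of a Fano manifold. There Song and Weinkove \cite{SW} proved that $E_1$ is bounded below if a K\"ahler-Einstein metric exists. Tosatti \cite{Tos} proved that critical points with nonnegative Ricci curvature are K\"ahler-Einstein, and these are unique up to automorphisms by Bando and Mabuchi \cite{BM}. That class has $\kappa>0$, so it never contains a solution of (\ref{GK}).

Our main result answers the question in every dimension, with no symmetry assumption and no condition on $\xi$.

\begin{thm}\label{main}
Let $\varphi_*\in\cH$ be a solution of (\ref{P}) with $S_{\varphi_*}>0$. Then $\varphi_*$ minimizes $\cE$ on all of $\cH$. If $\psi\in\cH$ is another minimizer, in particular if $\psi$ is a solution of (\ref{P}) with $S_\psi\ge0$, then
\[
\omega_\psi=\sigma^*\omega_{\varphi_*},
\]
where $\sigma$ is the time one map of a transversely holomorphic gradient vector field commuting with $\xi$.
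\end{thm}

For metrics of constant scalar curvature, uniqueness follows from the convexity of the K-energy along geodesics \cite{Chen, BB, CLP}; see \cite{GZ, vC} for the Sasakian case. Two things prevent a direct use of that argument here. The second variation of $\cE$ contains $S$ as a weight, and we have no control of the sign of $S$ along a geodesic. Moreover, $\cE$ involves the gradient of $\log(\omega_\varphi^n/\omega^n)$, while the estimates for geodesics stop at second derivatives of $\varphi$.

We therefore do not evaluate $\cE$ in the interior of the path at all. For a path $\varphi(t)$ in $\cH$ write $\omega_t=\omega_{\varphi(t)}$, and consider the approximate geodesic equation
\begin{equation}\label{geo}
Q\,\omega_t^n=\epsilon\,\omega^n,\qquad Q:=\ddot\varphi-|\partial\dot\varphi|^2_{\omega_t},\qquad \varphi(0)=\varphi_0,\quad\varphi(1)=\varphi_1 .
\end{equation}
Guan and Zhang paired the time variable with the Reeb direction, which turns this problem into an elliptic Monge-Amp\`ere type equation with a gradient term. They then recovered invariance under $\xi$ from the maximum principle. We use their idea twice. It first gives the following extension of their theorem to K\"ahler flows.

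\begin{pro}\label{exist}
For $\varphi_0,\varphi_1\in\cH$ and $0<\epsilon\le1$, problem (\ref{geo}) has a smooth solution $\varphi:[0,1]\to\cH$. It satisfies
\begin{equation}\label{unif}
|\varphi|+|\dot\varphi|\le C,\qquad \omega_t\le C\omega,
\end{equation}
with $C$ independent of $\epsilon$. The first bound is uniform when $\varphi_0,\varphi_1$ stay bounded in $C^2$ and their metrics stay uniformly positive.
\end{pro}

The second use is a linear Dirichlet problem. Its solution $u$ replaces $\log(\omega_t^n/\omega^n)$ in the formula for $\cE$. The modified energy is almost convex in $t$, and $u$ is a barrier from above for $\log(\omega_t^n/\omega^n)$. Consequently the sign of $S$ is needed only at the initial point.

\begin{thm}\label{slope}
Let $\varphi_0,\varphi_1\in\cH$ with $S_{\varphi_0}\ge0$, and let $\varphi$ be the solution in Proposition \ref{exist}. There is a constant $C$, independent of $\epsilon$, such that
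\[
\cE(\varphi_1)-\cE(\varphi_0)\ \ge\ \int\dot\varphi(0)\,P(\varphi_0)\,\omega_{\varphi_0}^n-C\epsilon .
\]
\end{thm}

Theorem \ref{main} is deduced from Theorem \ref{slope} by the perturbation method of Berman and Berndtsson \cite{BB}. It has several consequences. When $b_1(Y)=0$, two GK geometries with the same foliation and class are isometric. A solution can always be moved so as to be invariant under a given compact connected group of symmetries, so that the toric ansatz loses nothing. In the absence of holomorphic gradient fields, the solutions are parametrized by an open set of K\"ahler classes. The general existence problem for (\ref{GK}) is not settled here.

Section 2 sets up the equation on the cylinder, and section 3 contains the estimates for Proposition \ref{exist}. Theorem \ref{slope} is proved in section 4 and Theorem \ref{main} in section 5. The applications are stated in section 6 and proved in the appendix.

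\section{A complex Monge-Amp\`ere type equation on the cylinder}

Basic forms of top degree on $Y$ vanish. Hence $\int_Yd\beta\wedge\eta=\pm\int_Y\beta\wedge d\eta=0$ for every basic $(2n-1)$-form $\beta$, and we may integrate by parts as on a compact K\"ahler manifold. The integral $\int\alpha$ does not depend on the choice of $\eta$ with $\eta(\xi)=1$. It is therefore invariant under diffeomorphisms preserving $\xi$ and the transverse complex structure. On basic functions, the Laplacian of the Riemannian metric $g^T+\eta\otimes\eta$ equals $2\Delta$.

For computations we put $t=w+\bar w$. A path of basic functions is then a basic function on $Y\times\mathbb S$, where $\mathbb S=\{w\in\mathbb C:0\le t\le1\}$, with transverse coordinates $z^1,\dots,z^n,w$. Latin indices refer to the $z^j$, and Greek indices include $w$. Given a path $\varphi(t)$ in $\cH$, set $\Omega=\omega+\ddb\varphi$ on $Y\times\mathbb S$. Then
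\[
\Omega_{j\bar k}=(\omega_t)_{j\bar k},\qquad\Omega_{w\bar k}=\dot\varphi_{\bar k},\qquad\Omega_{w\bar w}=\ddot\varphi ,
\]
and
\begin{equation}\label{det}
\Omega^{n+1}=(n+1)\,Q\,\omega_t^n\wedge\sqrt{-1}dw\wedge d\bar w .
\end{equation}
So $\Omega>0$ exactly when $Q>0$. In that case $\Omega$ is a K\"ahler metric in the coordinates $(z,w)$, and $\Omega^{w\bar w}=1/Q$. We write $\Delta_\Omega=\Omega^{\alpha\bar\beta}\partial_\alpha\partial_{\bar\beta}$, and note that
\begin{equation}\label{Lphi}
\Delta_\Omega\varphi=n+1-\tr_\Omega\omega,\qquad\Delta_\Omega t^2=2/Q,\qquad\tr_\Omega\omega\ge\tr_{\omega_t}\omega .
\end{equation}

The operator $\Delta_\Omega$ acts only on basic functions on the cylinder $Z=Y\times[0,1]$. Following \cite{GZ}, we extend it to an elliptic operator. Declare $dz^1,\dots,dz^n$ and
\[
\theta=\tfrac12dt+\sqrt{-1}\eta
\]
to be the $(1,0)$-forms on $Z$. Since $d\theta=\sqrt{-1}d\eta$ is of type $(1,1)$, this almost complex structure is integrable. Denote its operators by $\partial_Z,\bar\partial_Z$. If $v$ is basic, then $\bar\partial_Zv=v_{\bar k}d\bar z^k+\dot v\,\bar\theta$. Therefore the form
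\[
\sqrt{-1}\partial_Z\bar\partial_Zv-\dot v\,d\eta
\]
has the coefficients $v_{\alpha\bar\beta}$ in the coframe $(dz^j,\theta)$. In particular
\[
\Omega_Z=\omega+\sqrt{-1}\partial_Z\bar\partial_Z\varphi-\dot\varphi\,d\eta
\]
has the same coefficients as $\Omega$, and (\ref{geo}) becomes
\[
\Omega_Z^{n+1}=(n+1)\,\epsilon\,\omega^n\wedge\sqrt{-1}\theta\wedge\bar\theta\qquad\text{on }Z .
\]

\begin{lem}\label{linear}
Suppose that $\varphi$ is smooth and $\Omega>0$. For basic $h\in C^\gamma(Z)$ and basic boundary values of class $C^{2,\gamma}$, $0<\gamma<1$, the Dirichlet problem $\Delta_\Omega v=h$ has a unique basic solution $v\in C^{2,\gamma}(Z)$. It is smooth if the data are smooth. Moreover, a basic function with $\Delta_\Omega v\ge0$ attains its maximum on $\partial Z$.
\end{lem}

\noindent{\bf Proof.}
The operator
\[
v\mapsto\tr_{\Omega_Z}\big(\sqrt{-1}\partial_Z\bar\partial_Zv-\dot v\,d\eta\big)
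\]
is defined for all functions on $Z$, and agrees with $\Delta_\Omega$ on basic ones. It is real and elliptic, with no term of order zero. So it satisfies the maximum principle, and its Dirichlet problem is uniquely solvable by Schauder theory. It commutes with the flow of $\xi$. By uniqueness, invariant data give an invariant solution. \qed

\section{A priori estimates}

This section proves Proposition \ref{exist}. Let
\[
\underline\varphi=(1-t)\varphi_0+t\varphi_1-Mt(1-t).
\]
For large $M$ the corresponding form $\underline\Omega$ is positive, and $\underline f=\underline Q\,\underline\omega_t^n/\omega^n\ge1$. One value of $M$ serves for all endpoints which are bounded in $C^2$ and have uniformly positive metrics. We use the continuity path
\begin{equation}\label{cont}
Q\,\omega_t^n=f\,\omega^n,\qquad f=\epsilon^s\underline f^{\,1-s},\qquad 0\le s\le1,
\end{equation}
with $\Omega>0$ and boundary values $\varphi_0,\varphi_1$. At $s=0$ it is solved by $\underline\varphi$. Note that $\epsilon\le f\le\underline f$, and that the derivatives of $\log f$ are bounded independently of $\epsilon$ and $s$. In the next three lemmas $\varphi$ is a smooth basic solution of (\ref{cont}), and the constants do not depend on $\epsilon$ or $s$.

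\begin{lem}\label{C0}
We have $\underline\varphi\le\varphi\le(1-t)\varphi_0+t\varphi_1$ and $|\dot\varphi|\le\sup|\varphi_1-\varphi_0|+M$.
\end{lem}

\noindent{\bf Proof.}
Since $\det\Omega\le\det\underline\Omega$, the arithmetic-geometric mean inequality gives $\Delta_\Omega(\varphi-\underline\varphi)=n+1-\tr_\Omega\underline\Omega\le0$. This yields the lower bound. The upper bound holds because $\ddot\varphi\ge Q>0$. The two bounds control $\dot\varphi$ at $t=0$ and $t=1$, and $\dot\varphi$ is increasing in $t$. \qed

\medskip

The next estimate is Yau's computation restricted to the transverse directions, as in He \cite{He}.

\begin{lem}\label{C2}
We have $\omega_t\le C\omega$ and $|\partial\varphi(t)|_\omega\le C$.
\end{lem}

\noindent{\bf Proof.}
Let $h=\tr_\omega\omega_t=g^{j\bar k}\Omega_{j\bar k}$, and take normal coordinates $z$ for $\omega$ at a given point. Differentiate $\log\det\Omega=\log f+\log\det g$ by $\partial_j\partial_{\bar j}$ and sum over $j$. Since $\Omega$ is closed, we get
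\[
\Delta_\Omega h\ge-C+\sum_j|\partial_j\Omega|_\Omega^2-Bh\,\tr_\Omega\omega ,
\]
where $B$ depends on the transverse curvature of $\omega$. Also $\partial_\alpha h=\sum_j\partial_j\Omega_{\alpha\bar j}$, so that
\[
|\partial h|_\Omega\le\sum_j|\partial_j\Omega|_\Omega\,\Omega_{j\bar j}^{1/2}\le h^{1/2}\Big(\sum_j|\partial_j\Omega|^2_\Omega\Big)^{1/2}.
\]
Hence $\Delta_\Omega\log h\ge-C/h-B\tr_\Omega\omega$.

Consider a maximum point of $\log h-(B+1)\varphi+t^2$. If it lies on $\partial Z$, or if $h\le1$ there, then $h$ is bounded at that point. Otherwise (\ref{Lphi}) gives $\tr_{\omega_t}\omega+2/Q\le C$ at that point. The eigenvalues of $\omega_t$ with respect to $\omega$ are then bounded below, and their product $f/Q$ is bounded above. So $h$ is bounded at the maximum point in all cases. By Lemma \ref{C0} it is bounded everywhere.

Now $\varphi(t)$ and $\Delta\varphi(t)$ are bounded. The gradient bound follows from interior estimates for $\Delta$ in foliation charts. \qed

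\begin{lem}\label{Ctt}
We have $\ddot\varphi\le C$.
\end{lem}

\noindent{\bf Proof.}
We use a barrier of the type introduced by B. Guan \cite{BG}. Let $\varphi^-=\underline\varphi-M't(1-t)$, with $M'$ so large that the corresponding form satisfies $\det\Omega^-\ge2^{n+1}\det\underline\Omega$. Put $v=\varphi-\varphi^-$ and $\cT=\tr_\Omega\Omega^-$. Then $v\ge0$, $v=0$ on $\partial Z$, and $\cT\ge2(n+1)$. Thus
\begin{equation}\label{Lv}
\Delta_\Omega v=n+1-\cT\le-\tfrac12\cT .
\end{equation}

Every point of $Y$ is the center of a foliation chart containing $\{|z|\le1\}$, with uniform bounds on the data. In such a chart $|\Omega^{\alpha\bar\beta}|\le C\cT$. Let $D$ be plus or minus a real coordinate derivative in $z$. Then
\[
|\Delta_\Omega Dv|=|D\log\det\Omega-\Omega^{\alpha\bar\beta}D\Omega^-_{\alpha\bar\beta}|\le C\cT .
\]
Consider $b=A_1v+A_2|z|^2+Dv$ on $\{|z|\le1\}\times[0,1]$. By Lemma \ref{C2} we can choose $A_2$ so that $b\ge0$ on the boundary of this set. By (\ref{Lv}) we can then choose $A_1$ so that $\Delta_\Omega b<0$. It follows that $b\ge0$.

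Since $b$ vanishes at $z=0$, $t\in\{0,1\}$, and the sign of $D$ is arbitrary, we obtain $|D\dot v|\le A_1|\dot v|\le C$ at these two points. Therefore
\[
\ddot\varphi=f\,\omega^n/\omega_t^n+|\partial\dot\varphi|^2_{\omega_t}\le C\qquad\text{on }\partial Z .
\]

Finally, differentiating the equation twice in $t$ gives $\Delta_\Omega\ddot\varphi\ge\partial_t^2\log f\ge-C$. By (\ref{Lv}), $\Delta_\Omega(\ddot\varphi-Av)>0$ for large $A$, and the lemma follows from the maximum principle. \qed

\medskip

\noindent{\bf Proof of Proposition \ref{exist}.}
Fix $\epsilon$. The set of $s$ for which (\ref{cont}) has a smooth basic solution is open, by Lemma \ref{linear}, the implicit function theorem and Schauder theory.

By Lemmas \ref{C2} and \ref{Ctt} and the inequality $f\ge\epsilon$, the matrix $\Omega$ stays in a compact set of positive matrices. In the coordinates $(z,w)$, the sum of $\varphi$ and a local potential of $\omega$ thus solves a concave uniformly elliptic equation, with smooth right hand side and smooth data on a flat boundary. (One modifies $\log\det$ outside that compact set, as in \cite{TWWY}.) The Evans-Krylov theorem and Krylov's boundary estimate \cite{CC, Kr} give a $C^{2,\gamma}$ bound up to the boundary, and Schauder theory gives all higher bounds. So the set of $s$ is also closed.

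The solution at $s=1$ solves (\ref{geo}), and (\ref{unif}) is contained in Lemmas \ref{C0} and \ref{C2}. \qed

\section{The energy along approximate geodesics}

For a basic function $u$ put $\rho[u]=\rho-\ddb u$, where $\rho$ is the Ricci form of the reference metric. Define
\[
\cI(\varphi)=\frac1{n+1}\sum_{j=0}^n\int\varphi\,\omega_\varphi^j\wedge\omega^{n-j}
\]
and
\begin{equation}\label{N}
\cN(\varphi,u)=\frac n2\int u\,(\rho+\rho[u])\wedge\omega_\varphi^{n-1}-\frac n2\sum_{j=0}^{n-2}\int\varphi\,\rho^2\wedge\omega_\varphi^j\wedge\omega^{n-2-j}+\kappa\,\cI(\varphi).
\end{equation}
Functionals of this kind appear as the coupling term in the theory of the K\"ahler-Yang-Mills equations \cite{AGG}. Pingali and Yao \cite{PY} use approximate geodesics to prove uniqueness for those equations when the automorphism group is discrete. In that theory the bundle metric is an independent unknown. Here it is tied to the volume form: we set
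\begin{equation}\label{E}
\cE(\varphi)=\cN(\varphi,F_\varphi),\qquad F_\varphi=\log\frac{\omega_\varphi^n}{\omega^n},
\end{equation}
so that $\rho[F_\varphi]=\rho_\varphi$.

\begin{lem}\label{var}
Let $\varphi(t)$ be a smooth path in $\cH$ and $u(t)$ a smooth path of basic functions. Let $\Xi=\rho-\ddb u$ on $Y\times\mathbb S$, and write $\cN(t)=\cN(\varphi(t),u(t))$. Then
\begin{equation}\label{N1}
\cN'=n\int\dot u\,\rho[u]\wedge\omega_t^{n-1}-\binom n2\int\dot\varphi\,\rho[u]^2\wedge\omega_t^{n-2}+\kappa\int\dot\varphi\,\omega_t^n ,
\end{equation}
and, integrating along the fibers of $Y\times\mathbb S\to\mathbb S$,
\begin{equation}\label{N2}
\cN''\,\sqrt{-1}dw\wedge d\bar w=\int\Big(-\frac n2\,\Xi^2\wedge\Omega^{n-1}+\frac\kappa{n+1}\,\Omega^{n+1}\Big).
\end{equation}
If $\Omega>0$, this becomes
\begin{equation}\label{N3}
\cN''=\int\Big(\tfrac12|\Xi|_\Omega^2-\tfrac12(\tr_\Omega\Xi)^2+\kappa\Big)\,Q\,\omega_t^n .
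\end{equation}
\end{lem}

\noindent{\bf Proof.}
We have $\ddb u\wedge(\rho+\rho[u])=\rho^2-\rho[u]^2$. Integrating by parts, the derivative of the first term of (\ref{N}) is
\[
n\int\dot u\,\rho[u]\wedge\omega_t^{n-1}+\binom n2\int\dot\varphi\,(\rho^2-\rho[u]^2)\wedge\omega_t^{n-2}.
\]
The second term has derivative $-\binom n2\int\dot\varphi\,\rho^2\wedge\omega_t^{n-2}$, and $\cI$ has derivative $\int\dot\varphi\,\omega_t^n$. This proves (\ref{N1}).

Replace $\rho[u]$ by $\Xi$ and $\omega_\varphi$ by $\Omega$ in the integrands of (\ref{N}). We get a basic $(n,n)$-form $\Psi$ on $Y\times\mathbb S$ whose fiber integral is $\cN(t)$. It satisfies
\[
\ddb\Psi=\frac n2(\rho^2-\Xi^2)\wedge\Omega^{n-1}-\frac n2\rho^2\wedge(\Omega^{n-1}-\omega^{n-1})+\frac\kappa{n+1}(\Omega^{n+1}-\omega^{n+1}).
\]
The forms $\rho^2\wedge\omega^{n-1}$ and $\omega^{n+1}$ vanish for reasons of degree. Fiber integration commutes with $\ddb$: pair with a compactly supported function of $w$, and integrate by parts as in section 2. This gives (\ref{N2}). Formula (\ref{N3}) follows from (\ref{det}) and the identity
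\[
(n+1)n\,\Xi^2\wedge\Omega^{n-1}=\big((\tr_\Omega\Xi)^2-|\Xi|^2_\Omega\big)\,\Omega^{n+1}. \qquad\qed
\]

Taking $u=F_\varphi$ in (\ref{N1}), so that $\dot u=\Delta_\varphi\dot\varphi$, we obtain (\ref{dE}).

For the rest of this section, $\varphi$ is the solution of (\ref{geo}) from Proposition \ref{exist}, and $F=F_{\varphi(t)}$ is regarded as a function on $Z$. The following lemma is an approximate version of the subharmonicity of the volume along the leaves of a Monge-Amp\`ere foliation \cite{BeBu}.

\begin{lem}\label{CL}
We have $\Delta_\Omega F\ge\tr_\Omega\rho-\tr_{\omega_t}\rho$.
\end{lem}

\noindent{\bf Proof.}
Since $\det\Omega=\epsilon\det g$, the Ricci form of the local K\"ahler metric $\Omega$ is $\rho$. Moreover,
\[
F=\log\epsilon-\log Q=\log\epsilon+\log|dw|^2_\Omega .
\]
Let $e_0$ be a unit $(1,0)$-vector which is $\Omega$-orthogonal to $\ker dw$. The Bochner formula for the holomorphic $1$-form $dw$, combined with the Cauchy-Schwarz inequality, gives
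\[
\Delta_\Omega\log|dw|^2_\Omega\ge\rho_{\alpha\bar\beta}\,e_0^\alpha\overline{e_0^\beta}.
\]
The restriction of $\Omega$ to $\ker dw$ is $\omega_t$. So the right hand side equals $\tr_\Omega\rho-\tr_{\omega_t}\rho$. \qed

\medskip

The error term $\tr_{\omega_t}\rho$ is not bounded independently of $\epsilon$. The point of the next proposition is that it matters only where the volume form is bounded below.

\begin{pro}\label{barrier}
There is a constant $\Lambda$, independent of $\epsilon$, such that the basic solution $u$ of
\begin{equation}\label{u}
\tr_\Omega(\rho-\ddb u)=\Lambda\quad\text{in }Z,\qquad u=F\quad\text{on }\partial Z,
\end{equation}
satisfies $u\ge F$ on $Z$.
\end{pro}

\noindent{\bf Proof.}
The solution exists and is smooth by Lemma \ref{linear}. Fix $A>0$ with $\rho\le A\omega$, and suppose that $\Lambda\ge(n+1)A$. By (\ref{Lphi}),
\[
\Delta_\Omega(u+A\varphi)=\tr_\Omega(\rho-A\omega)+(n+1)A-\Lambda\le0 .
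\]
The boundary values $F_{\varphi_0},F_{\varphi_1}$ are fixed, and $\varphi$ is bounded. Hence $u\ge-C_1$, where $C_1$ depends on neither $\epsilon$ nor $\Lambda$.

Suppose that $F-u$ has a positive maximum. It is attained at an interior point, and there $\omega_t^n\ge e^{-C_1}\omega^n$. Since $\omega_t\le C\omega$, we have $\tr_{\omega_t}\omega\le C_2$ at this point, with $C_2$ again independent of $\epsilon$ and $\Lambda$. By Lemma \ref{CL} and (\ref{u}),
\[
0\ge\Delta_\Omega(F-u)\ge\Lambda-\tr_{\omega_t}\rho\ge\Lambda-AC_2 .
\]
This is impossible if $\Lambda=A(n+1+C_2)$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{slope}.}
Let $u$ be as in Proposition \ref{barrier}, and let $\cN(t)=\cN(\varphi(t),u(t))$. By the boundary condition, $\cN(0)=\cE(\varphi_0)$ and $\cN(1)=\cE(\varphi_1)$. By (\ref{N3}), (\ref{u}) and (\ref{geo}),
\[
\cN''\ge-\big(\tfrac12\Lambda^2+|\kappa|\big)\Vol\,\epsilon .
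\]
Therefore $\cE(\varphi_1)-\cE(\varphi_0)\ge\cN'(0)-C\epsilon$.

At $t=0$ we have $\rho[u]=\rho_{\varphi_0}$. Comparing (\ref{N1}) for the two paths $u$ and $F$ gives
\[
\cN'(0)=\int\dot\varphi(0)\,P(\varphi_0)\,\omega_{\varphi_0}^n+\int\big(\dot u(0)-\dot F(0)\big)\,S_{\varphi_0}\,\omega_{\varphi_0}^n .
\]
The function $u-F$ is nonnegative and vanishes at $t=0$, so $\dot u(0)\ge\dot F(0)$. As $S_{\varphi_0}\ge0$, the last integral is nonnegative. \qed

\section{Uniqueness}

Theorem \ref{slope} shows that every solution of (\ref{P}) with $S\ge0$ minimizes $\cE$. To compare two minimizers we need the linearized equation.

Let $\varphi_*$ be a solution of (\ref{P}), put $\omega_*=\omega_{\varphi_*}$, and let
\[
Lv=\frac d{ds}\Big|_{s=0}P(\varphi_*+sv).
\]
By (\ref{dE}), $\int v'Lv\,\omega_*^n$ is the Hessian of $\cE$ at the critical point $\varphi_*$. So $L$ is symmetric. In the next two lemmas all metric quantities refer to $\omega_*$. For a real basic function $v$ we put $V_v=g^{j\bar k}v_{\bar k}\partial_j$.

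\begin{lem}\label{hess}
With $V=V_v$, we have
\begin{equation}\label{Hess}
\int vLv\,\omega_*^n=\int\Big(S\,|\bar\partial V|^2+\big|\big((\Delta v)_{\bar k}+\rho_{j\bar k}V^j\big)d\bar z^k\big|^2\Big)\,\omega_*^n .
\end{equation}
\end{lem}

\noindent{\bf Proof.}
The left side is the second derivative of $\cE$ at $t=0$ along
\[
\varphi(t)=\varphi_*+tv+\tfrac12t^2|\partial v|^2 .
\]
We apply (\ref{N2}) with $u=F_{\varphi(t)}$. Then $\Xi=-\ddb G$, where $G=\log\det((\omega_t)_{j\bar k})$.

At $t=0$ the vector $W=\partial_w-V$ lies in the kernel of $\Omega$, so $\Omega^{n+1}=0$. Complete $W$ to a frame by vectors $e_1,\dots,e_n$ which are tangent to the fiber and orthonormal for $\omega_*$. In this frame,
\[
-\frac n2\,\Xi^2\wedge\Omega^{n-1}=\Big(-S\,\Xi_{W\bar W}+\sum_k|\Xi_{W\bar e_k}|^2\Big)\,\omega_*^n\wedge\sqrt{-1}dw\wedge d\bar w .
\]
At $t=0$ we have $G_{j\bar k}=-\rho_{j\bar k}$ and $\dot G=\Delta v$. The Bochner formula gives
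\[
\ddot G=\Delta|\partial v|^2-|\partial\bar\partial v|^2=|\bar\partial V|^2+2\operatorname{Re}\big(V^j(\Delta v)_j\big)+\rho_{j\bar k}V^j\overline{V^k}.
\]
Hence
\[
-\Xi_{W\bar W}=\ddot G-2\operatorname{Re}(V^j\dot G_j)+G_{j\bar k}V^j\overline{V^k}=|\bar\partial V|^2,\qquad -\Xi_{W\bar k}=(\Delta v)_{\bar k}+\rho_{j\bar k}V^j ,
\]
and (\ref{Hess}) follows. \qed

\medskip

Let $\mathfrak p$ be the space of real basic functions $f$ with $\bar\partial V_f=0$ and $\int f\omega_*^n=0$. For $f\in\mathfrak p$, lift $\operatorname{Re}V_f$ to $\ker\eta$, and let $\sigma^f_t$ be the flow of the lift. It preserves $\xi$ and the transverse complex structure. The Lie derivative of $\omega_*$ along $\operatorname{Re}V_f$ is $\ddb f$, and $V_ff=|\partial f|^2$. Therefore the path
\[
\varphi^f(t)=\varphi_*+\int_0^tf\circ\sigma_r^f\,dr
\]
satisfies
\begin{equation}\label{flow}
\omega_{\varphi^f(t)}=(\sigma_t^f)^*\omega_*,\qquad Q=0,\qquad\cI(\varphi^f(t))=\cI(\varphi_*).
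\end{equation}
In particular it consists of solutions of (\ref{P}).

From now on we assume that $S_{\varphi_*}>0$. The scalar curvature is then positive along all of these paths.

\begin{lem}\label{fred}
The kernel of $L$ is $\mathbb R\oplus\mathfrak p$, and it is finite dimensional. The equation $Lv=h$ has a smooth basic solution for every smooth basic $h$ orthogonal to the kernel.
\end{lem}

\noindent{\bf Proof.}
The inclusion $\ker L\subset\mathbb R\oplus\mathfrak p$ follows from (\ref{Hess}). The reverse inclusion follows by differentiating $P(\varphi^f(t))=0$ at $t=0$.

Let $H_B^k$ be the Sobolev space of basic functions. Since $2\Delta$ is the restriction of a Riemannian Laplacian which commutes with $\xi$, the operator $(1-\Delta)^3:H_B^{k+6}\to H_B^k$ is an isomorphism. It differs from $L$ by a transverse differential operator of order at most five. So $L$ is Fredholm of index zero, and solutions with smooth data are smooth. By symmetry, its range is the orthogonal complement of its kernel. \qed

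\medskip

Let $\nu$ be a positive basic $(n,n)$-form with $\int\nu=\Vol$, and put
\[
\cJ_\nu(\varphi)=\int\varphi\,\nu-\cI(\varphi).
\]
This functional does not change when a constant is added to $\varphi$. Along any path in $\cH$,
\begin{equation}\label{J}
\cJ_\nu'=\int\dot\varphi\,(\nu-\omega_t^n),\qquad\cJ_\nu''=\int\ddot\varphi\,\nu-\int Q\,\omega_t^n .
\end{equation}

\begin{lem}\label{center}
The function $f\mapsto\cJ_\nu(\varphi^f(1))$ attains its minimum on $\mathfrak p$. If $f_0$ is a minimum point, $\varphi'=\varphi^{f_0}(1)$, and $L'$ is the linearization of $P$ at $\varphi'$, then
\begin{equation}\label{orth}
\int v\,(\nu-\omega_{\varphi'}^n)=0\qquad\text{for all }v\in\ker L' .
\end{equation}
\end{lem}

\noindent{\bf Proof.}
Every $\varphi\in\cH$ has $\Delta_\omega\varphi>-n$. Green's formula on $Y$ gives $\int(\sup\varphi-\varphi)\,\omega^n\le C$, and hence $\int\varphi\,\nu\ge\Vol\cdot\sup\varphi-C$. A maximum point of $f\in\mathfrak p$ is fixed by $\sigma^f_t$, so $\sup\varphi^f(1)\ge\max f-C$. Together with (\ref{flow}), this gives
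\[
\cJ_\nu(\varphi^f(1))\ge\Vol\cdot\max f-C .
\]
The space $\mathfrak p$ is finite dimensional and consists of functions of mean zero. So $\max f\ge c\|f\|$ on $\mathfrak p$ for some $c>0$, and the minimum is attained.

For $f\in\mathfrak p$ let
\[
v^f(t)=\frac d{da}\Big|_{a=0}\varphi^{f_0+af}(t).
\]
Since we differentiate a family of solutions, $v^f(1)\in\ker L'$. By minimality, (\ref{orth}) holds for $v=v^f(1)$. It also holds for constants. As $\ker L'=(\sigma_1^{f_0})^*\ker L$ has dimension $1+\dim\mathfrak p$, it remains to show that $v^f(1)$ is constant only if $f=0$.

Linearizing $Q=0$ along $\varphi^{f_0}$ gives
\[
v^f_{\alpha\bar\beta}W^\alpha\overline{W^\beta}=0,\qquad W=\partial_w-(\omega_t)^{j\bar k}\dot\varphi^{f_0}_{\bar k}\,\partial_j .
\]
The operator on the left annihilates $t$, sends $t^2$ to $2$, and is nonpositive at an interior maximum. Suppose that $v^f(1)$ equals a constant $c$. Then $v^f-ct$ vanishes on $\partial Z$, and for $\delta>0$ the functions $\pm(v^f-ct)+\delta t^2$ have no interior maximum. Letting $\delta\to0$ gives $v^f=ct$. So $f=\dot v^f(0)=c$, and $c=0$ because $f$ has mean zero. \qed

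\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
The minimizing property of solutions with $S\geq0$ follows from Theorem \ref{slope} as $\epsilon\to0$.

Let $\psi$ be any minimizer of $\cE$. As in \cite{BDL}, we choose $\nu=\omega_\psi^n$. Take $\varphi'$ from Lemma \ref{center}. By (\ref{orth}) and Lemma \ref{fred}, applied at $\varphi'$, there is a smooth basic $v$ with
\[
(L'v)\,\omega_{\varphi'}^n=\omega_{\varphi'}^n-\nu .
\]
For small $s>0$ the potential $\psi_s=\varphi'+sv$ lies in $\cH$ and has positive scalar curvature. By the choice of $v$,
\begin{equation}\label{approx}
P(\psi_s)\,\omega_{\psi_s}^n+s\,(\nu-\omega_{\psi_s}^n)=O(s^2)\,\omega^n
\end{equation}
uniformly on $Y$.

Join $\psi_s$ to $\psi$ by the solution $\varphi$ of (\ref{geo}). Along it $\ddot\varphi>0$, so (\ref{J}) gives $\cJ_\nu''\ge-\epsilon\Vol$. Combining this with Theorem \ref{slope}, we get
\[
(\cE+s\cJ_\nu)(\psi)-(\cE+s\cJ_\nu)(\psi_s)\ge\int\dot\varphi(0)\Big(P(\psi_s)\,\omega_{\psi_s}^n+s(\nu-\omega_{\psi_s}^n)\Big)-C_s\,\epsilon .
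\]
By Proposition \ref{exist}, $\dot\varphi(0)$ is bounded independently of $\epsilon$ and $s$. Use (\ref{approx}) and let $\epsilon\to0$. Since $\cE(\psi)\le\cE(\psi_s)$, the result is
\[
s\,\big(\cJ_\nu(\psi)-\cJ_\nu(\psi_s)\big)\ge-Cs^2 .
\]
Dividing by $s$ and letting $s\to0$ yields $\cJ_\nu(\psi)\ge\cJ_\nu(\varphi')$.

Now apply (\ref{J}) to the straight segment $\psi+t(\varphi'-\psi)$. The first derivative vanishes at $t=0$, because $\nu=\omega_\psi^n$. The second derivative is $\int|\partial(\varphi'-\psi)|^2_{\omega_t}\,\omega_t^n$. So $\cJ_\nu(\varphi')>\cJ_\nu(\psi)$ unless $\varphi'-\psi$ is constant. We conclude that $\omega_\psi=\omega_{\varphi'}=(\sigma_1^{f_0})^*\omega_*$. \qed

\begin{rem}
The sign of $S$ cannot be dropped from the minimizing property. On $\mathbb P^1\times\Sigma\times\Sigma$, with $\Sigma$ a curve of genus at least two, take the product of constant curvature metrics with Ricci eigenvalues $(1,-2,-2)$. It solves (\ref{P}) with $\kappa=0$ and $S=-3$. If $v$ is a function on one factor $\Sigma$ with $\Delta v=-\lambda v$, then (\ref{Hess}) equals $\lambda(\lambda+2)(\lambda-1)\int v^2\omega_*^n$. This is negative for $0<\lambda<1$, and there are curves with such small eigenvalues \cite{Bu}.
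\end{rem}

\section{Applications}

We first restate Theorem \ref{main} for the Riemannian metrics (\ref{GKmetric}).

\begin{cor}\label{iso}
Let $(Y,\xi,\eta_0,\omega_0)$ and $(Y,\xi,\eta_1,\omega_1)$ be GK geometries with the same transverse complex structure and the same basic K\"ahler class. Then there is a diffeomorphism $\sigma$ preserving $\xi$ such that $\omega_1=\sigma^*\omega_0$ and $\sigma^*\eta_0-\eta_1$ is closed and basic. If $b_1(Y)=0$, the two metrics (\ref{GKmetric}) are isometric.
\end{cor}

Solutions of (\ref{GK}) are usually sought under a symmetry assumption. This is no restriction.

\begin{cor}\label{sym}
Let a compact connected Lie group $K$ act on $Y$, preserving $\xi$ and the transverse complex structure. If a basic K\"ahler class contains a solution of (\ref{P}) with $S>0$, then it contains a $K$-invariant one. Every other solution with $S>0$ in the class is a pullback of it as in Theorem \ref{main}.
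\end{cor}

The description of $\ker L$ also produces new solutions.

\begin{cor}\label{open}
Let $\omega_*$ solve (\ref{P}) with $S>0$, and suppose that $\mathfrak p=0$. Let $\beta_1,\dots,\beta_m$ be closed real basic $(1,1)$-forms. For all small $a\in\mathbb R^m$, the class of $\omega_*+\sum a_i\beta_i$ contains a solution of (\ref{P}) with $S>0$, unique in the sense of Theorem \ref{main}. It solves (\ref{GK}) exactly when $\kappa=0$ for this class.
\end{cor}

As an example, let $X=\Sigma\times B$, where $\Sigma$ has genus at least two and $B$ is a del Pezzo surface of degree at most five. Then $B$ is K\"ahler-Einstein \cite{Tian}, and $X$ has no holomorphic vector fields. The product metric with Ricci eigenvalues $(-1,2,2)$ solves (\ref{GK}), with $S=3$. By Theorem \ref{main} it is the only solution in its class. By Corollary \ref{open}, every nearby K\"ahler class in the hyperplane $c_1(X)^2\cdot[\omega]=0$ contains exactly one solution. These solutions form a family of dimension $b_2(B)$.

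\section{Appendix}

Here we prove the three statements of section 6.

\medskip

\noindent{\bf Proof of Corollary \ref{iso}.}
Theorem \ref{main} gives $\sigma$ with $\omega_1=\sigma^*\omega_0$. The form $\sigma^*\eta_0-\eta_1$ annihilates $\xi$. It is closed because $d\eta_i=c\rho(\omega_i)$.

If $b_1(Y)=0$, it equals $dh$ for a basic function $h$. Let $\tau$ move each point $y$ along the flow of $\xi$ for time $h(y)$. This diffeomorphism fixes all basic tensors, and $\tau^*\eta_1=\eta_1+dh=\sigma^*\eta_0$. So the pullback of the second metric by $\tau$ equals the pullback of the first by $\sigma$. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{sym}.}
Since $K$ is connected, it preserves the basic class. By averaging we may take the reference form $\omega$ to be $K$-invariant. With $\nu=\omega^n$, the functional $\cJ_\nu$ is then a $K$-invariant function of the metric.

Let $\mathcal S$ be the set of metrics in the class which solve (\ref{P}) with $S>0$. It is $K$-invariant. The proof of Theorem \ref{main} shows that, starting from any point of $\mathcal S$, every other point has the form $\omega_{\varphi^f(1)}$ with $f\in\mathfrak p$. By Lemma \ref{center}, $\cJ_\nu$ attains its minimum on $\mathcal S$.

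Two distinct minimum points would be joined by a path $\varphi^f(t)$ in $\mathcal S$ with $f\ne0$. Along this path (\ref{flow}) and (\ref{J}) give $\cJ_\nu''=\int|\partial\dot\varphi^f|^2_{\omega_t}\,\nu>0$, which is impossible. So the minimum point is unique, and hence $K$-invariant. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{open}.}
Put $\omega_{a,v}=\omega_*+\sum a_i\beta_i+\ddb v$, and evaluate $P$ at this metric using the constant $\kappa$ of its own class. For large $k$, the map
\[
(a,v)\mapsto P(\omega_{a,v})\,\omega_{a,v}^n/\omega_*^n
\]
is smooth near the origin, from $\mathbb R^m$ times the functions of mean zero in $H_B^{k+6}$ to the functions of mean zero in $H_B^k$. Its derivative in $v$ at the origin is $L$, which is an isomorphism by Lemma \ref{fred}. The implicit function theorem gives a solution for each small $a$. It is smooth by elliptic regularity in foliation charts, and it has $S>0$ by continuity. Uniqueness is Theorem \ref{main}. \qed

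\end{document}
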